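\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wout}{w_{\mathrm{out}}}

\begin{document}

\title{The optimal rate of macroscopic suppression of quantum transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattice bosons and fermions with a given hopping matrix and arbitrary
density-dependent interactions, and we ask how likely it can be that $\theta N$ out of
$N$ particles pass from one region into another in time $t$. Up to a factor $8\theta N$,
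the answer is $\exp(-NI)$. The rate $I$ is explicit. It depends on the hopping, the
geometry and the time only through the best transmission probability of a
\emph{single} particle. The result holds for every $N$ and needs no decay of the
hopping. For short-range hopping, it lowers the speed in the MASSMAT bound of Faupin,
Lemm, Sigal and Zhang from $v/\theta$ to $v$. For hopping of size $|x-y|^{-D-s}$ in
dimension $D$, it gives the sharp tail $(Ct/d^{s})^{2\theta N}$ at distance $d$ outside
the light cone, where $(Ct/d^{\min(s,1)})^{\theta N}$ was known.
\end{abstract}

\maketitle

The Lieb-Robinson bound \cite{LR} confines the spread of information in a quantum spin
system to a cone, up to small tails. For lattice gases one can ask the same question
about the particles. Speed limits for a macroscopic fraction of the particles were
obtained in \cite{FLS,VKS}, and moments of local particle numbers were controlled in
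\cite{KVS,EL}.

Faupin, Lemm, Sigal and Zhang \cite{FLSZ} found that the tails of macroscopic transport
are exponentially small in the total particle number $N$. They named this macroscopic
suppression of supersonic macroscopic transport (MASSMAT). For short-range hopping,
they bound the probability $p$ that $\theta N$ particles cross a distance $d$ in time
$t$ by
\begin{equation}\label{eq:FLSZ}
 p\le e^{-2aN(\theta d-vt)},
\end{equation}
with $a$ and $v$ as in \eqref{eq:v} below. Li and Lemm \cite{LL} recently treated
hopping of size $|x-y|^{-D-s}$ in dimension $D$ and proved
\begin{equation}\label{eq:LL}
 p\le\bigl(C_\theta\,t/d^{\min(s,1)}\bigr)^{\theta N},
\end{equation}
with a logarithmic correction at $s=1$.

These results leave the true size of $p$ open. The cone in \eqref{eq:FLSZ} has slope
$v/\theta$, so it allows one percent of the particles to move a hundred times faster
than a free particle. The tail in \eqref{eq:LL} does not improve beyond $s=1$. It is
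not obvious that either feature is an artifact, because interactions can accelerate
the spread of information among bosons \cite{KVS}.

In this Letter, we find the optimal bound. We show that no interaction can improve on
the exponential rate achieved by free particles in the best external potential, and we
compute this rate (Theorem~\ref{thm:main}). The statement covers every hopping matrix,
every pair of regions, every time and every initial and final filling. Sharp forms of
\eqref{eq:FLSZ} and \eqref{eq:LL} then follow from one-particle estimates
(Corollary~\ref{cor}).

\textit{Example: free bosons in two wells.}
Let each of $N$ free bosons tunnel from a well $Y$ to a well $X$ with probability
$\tau$. If $X$ is initially empty, its final occupation is binomial. The probability of
finding a fraction $\beta>\tau$ in $X$ then decays in $N$ at the rate
\[
 \mathrm{KL}(\beta\|\tau)=\beta\log\frac\beta\tau+(1-\beta)\log\frac{1-\beta}{1-\tau}.
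\]
If $X$ initially holds a fraction $\alpha<\beta$, the two clouds interfere. Put
\[
 r_\pm=\Bigl(\sqrt{\beta(1-\alpha)}\pm\sqrt{\alpha(1-\beta)}\Bigr)^2 .
\]
The rate becomes
\begin{equation}\label{eq:I}
 I_{\alpha\beta}(\tau)=\int_\tau^{r_-}
 \frac{\sqrt{(r_--\xi)(r_+-\xi)}}{\xi(1-\xi)}\,\dd\xi
\end{equation}
for $\tau<r_-$, and $I_{\alpha\beta}(\tau)=0$ for $\tau\ge r_-$. This is the familiar
WKB action of the Wigner $d$-functions, or equivalently of the Krawtchouk polynomials;
see, e.g., \cite{Dom}. With $\theta=\beta-\alpha$, it satisfies
\begin{equation}\label{eq:simple}
 \tau^{\theta}\le e^{-I_{\alpha\beta}(\tau)}\le\bigl(e\tau/\theta^2\bigr)^{\theta}.
\end{equation}
Our main result says that this example governs all the others.

\textit{The model.}
Let $\Lambda$ be a finite set of $L$ sites. We consider $N$ bosons or $N$ fermions with
$q\ge1$ internal states and the Hamiltonian
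\begin{equation}\label{eq:H}
 H(t)=\sum_{x,y\in\Lambda}\sum_{\nu=1}^qJ_{xy}\,a^\dagger_{x\nu}a_{y\nu}+V(t).
\end{equation}
We assume only the following.
\begin{itemize}
\item[(i)] The matrix $J$ is Hermitian.
\item[(ii)] $V(t)$ is self-adjoint, piecewise continuous in $t$, and commutes with
every $n_x=\sum_\nu a^\dagger_{x\nu}a_{x\nu}$.
\end{itemize}
In particular, $V$ can be any real function of the occupation numbers, as in
\cite{FLSZ,LL}. This includes the Bose-Hubbard and Fermi-Hubbard models. We fix $t>0$
and write $U$ for the propagator from time $0$ to time $t$.

\textit{The main result.}
Fix disjoint nonempty sets $X,Y\subset\Lambda$ and numbers $0\le\alpha<\beta\le1$, and
let $\theta=\beta-\alpha$. Following \cite{FLSZ}, we write
$\bar N_X=N^{-1}\sum_{x\in X}n_x$, denote spectral projections by $P$, and study
\begin{equation}\label{eq:p}
 p=\bigl\|P_{\bar N_X\ge\beta}\,U\,P_{\bar N_Y\ge1-\alpha}\bigr\|^2 .
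\end{equation}
This is the largest probability of ending with at least $\beta N$ particles in $X$
after starting with at most $\alpha N$ particles outside $Y$.

For one particle, \eqref{eq:H} is $J+W$, where the \emph{potential} $W$ assigns a
Hermitian $q\times q$ matrix to each site and time. Let $G$ be its propagator from $0$
to $t$. The best one-particle transmission probabilities are
\begin{equation}\label{eq:tau}
 \tau_q=\sup_W\|\one_XG\one_Y\|^2,\qquad \tau=\sup_{q\ge1}\tau_q .
\end{equation}
The number $\tau$ depends only on $J$, $X$, $Y$ and $t$.

\begin{theorem}[Optimal MASSMAT bound]\label{thm:main}
For every $N$, every $q$ and every Hamiltonian \eqref{eq:H} satisfying (i)--(ii),
\begin{equation}\label{eq:upper}
 p\le e^{-NI_{\alpha\beta}(\tau)} .
\end{equation}
Conversely, fix any $J,X,Y,t,N$, and let $\alpha N$ and $\beta N$ be integers. Then,
both for bosons and for fermions,
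\begin{equation}\label{eq:lower}
 \sup_{q,V}\,p\ge\frac1{8\theta N}\,e^{-NI_{\alpha\beta}(\tau)},
\end{equation}
even if $V$ is restricted to time-independent one-body potentials.
\end{theorem}

The integrality condition costs nothing, since rounding $\alpha N$ down and $\beta N$
up leaves $p$ unchanged. The condition $\tau<r_-$ for a positive rate reads
\[
 \arcsin\sqrt\beta-\arcsin\sqrt\alpha>\arcsin\sqrt\tau .
\]
It is thus necessary and sufficient for exponential suppression that is uniform in the
interaction.

The lower bound \eqref{eq:lower} uses internal states. For spinless bosons the optimal
rate is given by the same function, evaluated at $\tau_1\le\tau$.

\begin{theorem}[Spinless bosons]\label{thm:spinless}
Consider bosons with $q=1$, and put
\[
 \alpha'=\frac{\alpha N+L-|Y|}{N+L},\qquad \beta'=\frac{\beta N+|X|}{N+L}.
\]
If $\alpha'<\beta'$, then $p\le e^{-(N+L)I_{\alpha'\beta'}(\tau_1)}$. Moreover, for
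fixed $\Lambda,J,X,Y,t$ and with $V$ ranging over (ii),
\[
 \lim_{N\to\infty}\frac1N\log\sup_Vp=-I_{\alpha\beta}(\tau_1).
\]
\end{theorem}

To apply Theorem~\ref{thm:main}, one only has to estimate $\tau$. Let $|x-y|$ be any
metric on $\Lambda$, and let $d$ be the distance between $X$ and $Y$. For $a>0$ set
\begin{align}
 v&=\max_x\sum_y|J_{xy}|\frac{\sinh(a|x-y|)}a,\label{eq:v}\\
 \kappa_d&=\max_x\sum_y|J_{xy}|\min(|x-y|,d).\notag
\end{align}

\begin{corollary}\label{cor}
Assume (i)--(ii).

(a) For every $a>0$, we have $\sqrt\tau\le\sinh(avt)/\sinh(ad)$ and
\begin{equation}\label{eq:short}
 p\le\Bigl(\frac{\sqrt e}{\theta}\,e^{-a(d-vt)}\Bigr)^{2\theta N}.
\end{equation}

(b) Let $s>0$ and $0<\delta<1$. Suppose that
$\sum_{y:|x-y|>r}|J_{xy}|\le Kr^{-s}$ for all $x$ and all $r>0$. If
$\kappa_dt\le(1-\delta)d$, then
\begin{equation}\label{eq:long}
 p\le\Bigl(\frac{CKt}{\theta\,d^{s}}\Bigr)^{2\theta N},
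\end{equation}
where $C$ depends only on $s$ and $\delta$.
\end{corollary}

All proofs are in the Supplemental Material. We now compare with earlier work.

First, \eqref{eq:upper} with the estimate on $\tau$ in (a) implies \eqref{eq:FLSZ} for
all values of the parameters. By \eqref{eq:short}, suppression already sets in at
$d=vt+a^{-1}\log(\sqrt e/\theta)$, rather than at $d=vt/\theta$. Some offset depending
on $\theta$ is unavoidable, since the optimal rate vanishes when $\theta\le\tau$. On
a chain with nearest-neighbor hopping $J_0$, the speed $v$ tends to $2J_0$ as $a\to0$.
This is the maximal group velocity, so it cannot be lowered. As a numerical
illustration, take this chain with $N=18$, $\theta=1/3$ and $d=6$, as in \cite{FLSZ}.
At $J_0t=1$, the bound \eqref{eq:FLSZ} is trivial for every $a$, while \eqref{eq:short}
with $\cosh a=3$ gives $p<e^{-39}$.

Second, part (b) applies when $|J_{xy}|\lesssim|x-y|^{-D-s}$ on
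$\Lambda\subset\mathbb Z^D$. Then $\kappa_d$ is $\mathcal O(1)$ for $s>1$,
$\mathcal O(\log d)$ for $s=1$, and $\mathcal O(d^{1-s})$ for $s<1$. These are the
cones of \cite{LL}. Outside them, \eqref{eq:long} doubles the exponent in
\eqref{eq:LL} and replaces $d^{\min(s,1)}$ by $d^s$. It is optimal for every $s>0$:
between two cubes, free spinless bosons in a static potential reach
$p\ge(8\theta N)^{-1}(ct/d^s)^{2\theta N}$ for $t\le cd^s$. We also show that the
logarithm in the cone at $s=1$ is necessary, which the transfer protocol in \cite{LL}
left open.

Third, interactions do help at finite $N$, so $p$ cannot simply be bounded by its
free value. Take two wells with hopping $J_0$, and let $\alpha=0$, $\beta=1/N$,
$N\ge2$ and $J_0t=\pi/(2\sqrt N)$. Here $\tau=\sin^2(J_0t)$, and free bosons have
$p\le1-(1-\tau)^N<1$. A hard-core repulsion in $X$ leaves a two-level system with
coupling $\sqrt NJ_0$, and then $p=1$. This is an analog of quantum hedging \cite{MW}.
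By Theorem~\ref{thm:main}, the gain over the best free system never exceeds the factor
$8\theta N$.

\textit{Description of the proof method.}
The proofs in \cite{FLSZ,LL} use exponential tilting, which builds on the one-particle
argument of \cite{SW}. One fixes a weight $w>0$ on $\Lambda$ and bounds the growth of
$\Gamma(w)=\prod_xw(x)^{n_x}$. Every particle contributes to this growth, including
those that do not travel. This is the origin of the speed $v/\theta$.

We let the weight change in time, and we obtain the best such weight from convex
duality instead of guessing it. The outcome is a lifting principle: if
$G^\dagger\wout G\le\win$ for all one-particle propagators $G$, then
\[
 U^\dagger\Gamma(\wout)U\le\Gamma(\win)
\]
for all interacting propagators $U$. For two-valued weights, the one-particle
inequality is a statement about two projections and reduces to $2\times2$ matrices.
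Optimizing the weights amounts to solving a hyperbolic triangle, which yields
\eqref{eq:I}. The same $2\times2$ reduction finds the two-well example inside every
free system. A Sturm comparison for that example gives \eqref{eq:lower}.

The duality argument is adapted from quantum complexity theory, where tensor powers of
dual solutions give product theorems \cite{GW,MS}; the multiplicative adversary method
\cite{Spalek} is similar in spirit. In particular, the case $\alpha=0$ of
\eqref{eq:upper}, where $I=\mathrm{KL}(\beta\|\tau)$, is the transport counterpart of
the threshold repetition bound in \cite{Molina}. Theorem~\ref{thm:spinless} needs a
different lifting argument, which uses Berezin's contravariant symbols \cite{Berezin}.

\textit{Conclusions.}
We have determined the largest probability of macroscopic transport that a given
hopping matrix allows, up to a factor linear in the number of transported particles.
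The many-body problem reduces to the one-particle quantity $\tau$. Any one-particle
propagation bound that is uniform in the potential therefore yields a MASSMAT bound.

Our optimality statements concern the worst case over a class of interactions. We do
not determine the rate for one fixed interaction, for fermions with a fixed number of
internal states, or for spinless bosons with only static interactions on a general
graph. The upper bounds hold in these cases, but the true rate may be larger.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material:\\ The optimal rate of macroscopic suppression of
quantum transport}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Part I treats the rate function and the two-well example. Parts II and III prove
Theorems~\ref{thm:main} and~\ref{thm:spinless}. Part IV proves Corollary~\ref{cor} and
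the two sharpness claims for long-range hopping. We abbreviate $I=I_{\alpha\beta}$.

\section{I. The rate function and free bosons in two wells}

In this part, $\tau\in[0,1]$ is a free variable. Write $\alpha=\sin^2A$,
$\beta=\sin^2B$ and $\tau=\sin^2\vartheta$, with angles in $[0,\pi/2]$. Then
$r_\pm=\sin^2(B\pm A)$ and $r_+r_-=\theta^2$, so $\theta^2\le r_-\le\theta$. For
$\tau\le r_-$, define $\Delta\ge0$ by
\begin{equation}\label{eq:Delta}
 \Delta^2=(r_--\tau)(r_+-\tau)=\theta^2(1-\tau)+(1-\alpha-\beta)^2\tau-\tau(1-\tau).
\end{equation}
Since $\Delta=\theta\sqrt{(1-\tau/r_-)(1-\tau/r_+)}$, we have
$\theta(1-\tau/r_-)\le\Delta\le\theta(1-\tau)$. Integration gives
\[
 \theta\bigl(\log(r_-/\tau)-1\bigr)\le I(\tau)\le\theta\log(r_-/\tau)
 \qquad(0<\tau\le r_-).
\]
This proves \eqref{eq:simple}, which is trivial for $\tau\ge r_-$, and it shows that
$I(0)=\infty$. By dominated convergence, $I$ is continuous in $(\alpha,\beta,\tau)$ for
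$\tau>0$.

For $\lambda,\mu\ge0$, define $\gamma=\gamma(\lambda,\mu;\tau)\ge0$ by
\begin{equation}\label{eq:gamma}
 \cosh\gamma=\cosh\lambda\cosh\mu-(1-2\tau)\sinh\lambda\sinh\mu .
\end{equation}
It is nondecreasing in $\tau$. It equals $|\lambda-\mu|$ at $\tau=0$ and $\lambda+\mu$
at $\tau=1$.

\begin{lemma}\label{lem:rate}
For $0\le\alpha<\beta\le1$ and $0\le\tau\le1$,
\begin{equation}\label{eq:Legendre}
 I(\tau)=\sup_{\lambda,\mu\ge0}
 \bigl\{\lambda(2\beta-1)+\mu(1-2\alpha)-\gamma(\lambda,\mu;\tau)\bigr\}.
\end{equation}
Moreover, with $0^0=1$,
\begin{equation}\label{eq:small}
 \lim_{\tau\downarrow0}\tau^{-\theta}e^{-I(\tau)}
 =\frac{\beta^\beta}{\theta^\theta\alpha^\alpha}\cdot
 \frac{(1-\alpha)^{1-\alpha}}{\theta^\theta(1-\beta)^{1-\beta}} .
\end{equation}
\end{lemma}

\begin{proof}
Call the supremum $F(\tau)$. By the hyperbolic law of cosines, $\gamma$ is the third
side of a hyperbolic triangle whose sides $\lambda$ and $\mu$ enclose the angle
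$2\vartheta$. The distance between points on two geodesics is jointly convex in their
arclength parameters \cite{BH}. So the expression in braces is concave in
$(\lambda,\mu)$, and any critical point is a maximum.

Suppose first that $0<\alpha<\beta<1$ and $0<\tau<r_-$. The angles $2\vartheta$, $2A$
and $\pi-2B$ are positive, and their sum is less than $\pi$. Hence there is a
hyperbolic triangle with these angles. Let $\gamma,\lambda,\mu$ be the opposite sides,
in this order. Differentiating \eqref{eq:gamma} and using the law of cosines at the
other two vertices, we find
\[
 \partial_\lambda\gamma
 =\frac{\cosh\lambda\cosh\gamma-\cosh\mu}{\sinh\lambda\sinh\gamma}
 =\cos(\pi-2B)=2\beta-1,\qquad
 \partial_\mu\gamma=\cos2A=1-2\alpha .
\]
So this triangle attains the supremum. The cosines $c_1,c_2,c_3$ of its angles satisfy
$c_1^2+c_2^2+c_3^2+2c_1c_2c_3-1=4\Delta^2$. The dual law of cosines therefore gives
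\begin{equation}\label{eq:sides}
 \sinh\lambda=\frac{2\Delta}{\sin2\vartheta\sin2B},\qquad
 \sinh\mu=\frac{2\Delta}{\sin2\vartheta\sin2A},\qquad
 \sinh\gamma=\frac{2\Delta}{\sin2A\sin2B}.
\end{equation}
The critical point depends smoothly on $\tau$, so
\[
 F'(\tau)=-\partial_\tau\gamma=-\frac{2\sinh\lambda\sinh\mu}{\sinh\gamma}
 =-\frac{\Delta}{\tau(1-\tau)}=I'(\tau).
\]
As $\tau\uparrow r_-$, all three sides tend to zero, and hence so does $F$. Thus $F=I$
on $(0,r_-)$. Since $F$ is nonnegative and nonincreasing, $F=I$ on all of $[0,1]$.

As $\tau\downarrow0$, we have $\Delta\to\theta$, and \eqref{eq:sides} gives
\[
 e^\lambda\sim\frac{\theta}{\sqrt{\tau\beta(1-\beta)}},\qquad
 e^\mu\sim\frac{\theta}{\sqrt{\tau\alpha(1-\alpha)}},\qquad
 e^\gamma\to\sqrt{\frac{\beta(1-\alpha)}{\alpha(1-\beta)}} .
\]
Substitution into \eqref{eq:Legendre} yields \eqref{eq:small}.

Now let $\alpha=0$ or $\beta=1$. Replacing $(\alpha,\beta)$ by
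$(\alpha+\eta,\beta-\eta)$ lowers the expression in braces by $2\eta(\lambda+\mu)$. So
the corresponding suprema increase to $F$ as $\eta\downarrow0$, and \eqref{eq:Legendre}
follows from the continuity of $I$. In these two cases $r_\pm=\theta$ and
$I(\tau)=\mathrm{KL}(\theta\|\tau)$ for $\tau<\theta$, which gives \eqref{eq:small}
directly.
\end{proof}

Next consider $N$ bosons in two modes $0$ and $1$. Let $|m\rangle$ be the state with
$m$ bosons in mode $1$. Suppose that $m=\alpha N$ and $k=\beta N$ are integers, put
$n=k-m=\theta N$, and define the real amplitude
\[
 f(\tau)=\langle k|\,e^{\vartheta(a_1^\dagger a_0-a_0^\dagger a_1)}\,|m\rangle .
\]

\begin{lemma}\label{lem:wells}
For $0<\tau<r_-$, we have $f(\tau)^2\ge(8n)^{-1}e^{-NI(\tau)}$.
\end{lemma}

\begin{proof}
Up to a sign, $f$ is the Wigner function $d^{\,j}_{m_1m_2}(\varphi)$ with $j=N/2$,
$m_1=k-j$, $m_2=m-j$ and $\varphi=2\vartheta$. It satisfies the standard equation
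\cite{VMK}
\[
 (\sin\varphi\,\partial_\varphi)^2f
 =\bigl[m_1^2+m_2^2-2m_1m_2\cos\varphi-j(j+1)\sin^2\varphi\bigr]f .
\]
Let $\mathcal D=\tau(1-\tau)\partial_\tau=\frac12\sin\varphi\,\partial_\varphi$. By
\eqref{eq:Delta}, the equation becomes
\[
 \mathcal D^2f=\Omega f,\qquad \Omega=\frac{N^2}4\Delta^2-\frac N2\tau(1-\tau).
\]
We compare $f$ with $g=e^{-NI/2}$, which satisfies $\mathcal Dg=\frac N2\Delta g$. The
inequality between arithmetic and geometric means gives
\[
 \partial_\tau\Delta=-\frac{(r_--\tau)+(r_+-\tau)}{2\Delta}\le-1 .
\]
Hence $\mathcal D^2g\le\Omega g$.

Expanding the exponential in the definition of $f$ gives
\begin{equation}\label{eq:fsmall}
 f(\tau)\sim\tau^{n/2}\sqrt{\binom kn\binom{N-m}n}\qquad(\tau\downarrow0).
\end{equation}
In particular, $f>0$ near $0$. The Wronskian $\omega=g\mathcal Df-f\mathcal Dg$ tends
to $0$ as $\tau\downarrow0$, and $\mathcal D\omega=f(\Omega g-\mathcal D^2g)\ge0$ as
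long as $f>0$. So $f/g$ is nondecreasing up to the first zero of $f$ in $(0,r_-)$.
There can therefore be no such zero, and $f/g$ is nondecreasing on $(0,r_-)$.

Put $b_l=l!\,e^l/l^l$, with $b_0=1$. This sequence is increasing, and $b_n\le e\sqrt n$
for $n\ge1$. By \eqref{eq:small} and \eqref{eq:fsmall},
\[
 \frac{f^2}{g^2}\ge\lim_{\tau\downarrow0}\frac{f^2}{g^2}
 =\frac{b_k}{b_nb_m}\cdot\frac{b_{N-m}}{b_nb_{N-k}}
 \ge\frac1{e^2n}\ge\frac1{8n}.\qedhere
\]
\end{proof}

\section{II. Proof of Theorem~\ref{thm:main}}

There are four steps.
\begin{itemize}
\item Step 1 lifts one-particle inequalities between weights to interacting systems.
\item Step 2 finds the best one-particle inequality between two-valued weights.
\item Step 3 combines these to prove the upper bound.
\item Step 4 locates the two-well example in a free system and proves the lower bound.
\end{itemize}
A \emph{weight} is a strictly positive function on $\Lambda$, viewed as a diagonal
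matrix. Matrices on $\ell^2(\Lambda)$ act trivially on the internal states. For a
one-particle operator $T$, let $\Gamma(T)$ be the restriction of $T^{\otimes N}$ to the
bosonic or fermionic space. Then $\Gamma(w)=\prod_xw(x)^{n_x}$ for a weight $w$, and
$0\le T\le T'$ implies $\Gamma(T)\le\Gamma(T')$.

\subsection*{Step 1: Lifting one-particle inequalities}

For $M\ge1$, let $u=e^{-\ii tJ/M}$. We use two facts about discretized time.

First, call a one-particle unitary a \emph{kick} if it acts by a unitary $q\times q$
matrix at each site. For any kicks $S_j$, the product
\begin{equation}\label{eq:kicked}
 uS_{M-1}\cdots uS_1uS_0
\end{equation}
is a norm limit of one-particle propagators $G$ with $q$ internal states. Indeed, write
$S_j=e^{-\ii W_j}$, apply the potential $W_j/\varepsilon$ during the interval
$[jt/M,jt/M+\varepsilon]$, and let $\varepsilon\downarrow0$.

Second, the $N$-particle space is finite-dimensional, so the Lie-Trotter formula gives
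$U=\lim_{M\to\infty}U_M$, where
\[
 U_M=\Gamma(u)E_{M-1}\cdots\Gamma(u)E_0,\qquad E_j=e^{-\ii V(jt/M)\,t/M}.
\]
Each $E_j$ commutes with all functions of the $n_x$. If $O_0,\dots,O_M$ are real
functions of the $n_x$, it follows that
\begin{equation}\label{eq:chain}
 \Gamma(u)^\dagger O_{j+1}\Gamma(u)\le O_j\quad(0\le j<M)
 \qquad\Longrightarrow\qquad U_M^\dagger O_MU_M\le O_0 .
\end{equation}

\begin{proposition}[Lifting]\label{prop:lift}
Let $\win,\wout$ be weights. Suppose that $G^\dagger\wout G\le\win$ for every
one-particle propagator $G$ with $L$ internal states. Then
$U^\dagger\Gamma(\wout)U\le\Gamma(\win)$ for every $N$, $q$ and $V$.
\end{proposition}

\begin{proof}
Fix $M$ and $\eta>0$, and put $w_0=\win+\eta$ and $w_M=\wout$. We claim that there are
real diagonal matrices $w_1,\dots,w_{M-1}$ on $\ell^2(\Lambda)$ with
\begin{equation}\label{eq:super}
 w_j-u^\dagger w_{j+1}u>0\qquad(0\le j<M).
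\end{equation}
Suppose not. As $w_1,\dots,w_{M-1}$ vary, the left-hand sides form an affine space of
$M$-tuples of Hermitian matrices. This space misses the open convex cone of positive
definite tuples. By the separating hyperplane theorem, there are matrices
$\rho_0,\dots,\rho_{M-1}\ge0$, not all zero, such that
\[
 \sum_{j=0}^{M-1}\Tr\rho_j\bigl(w_j-u^\dagger w_{j+1}u\bigr)\le0
 \qquad\text{for all }w_1,\dots,w_{M-1}.
\]
An affine function that is bounded above is constant. Hence $\rho_j$ and
$u\rho_{j-1}u^\dagger$ have the same diagonal for $1\le j<M$, and
\begin{equation}\label{eq:sep}
 \Tr\rho_0(\win+\eta)\le\Tr\bigl(u\rho_{M-1}u^\dagger\wout\bigr).
\end{equation}
In particular, all $\rho_j$ have the same trace, which we normalize to $1$.

Choose unit vectors $\psi_j\in\ell^2(\Lambda)\otimes\Cb^L$ whose reduced density
matrices are $\rho_j$. Equality of the diagonals says that $\psi_j(x)$ and
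$(u\psi_{j-1})(x)$ have the same norm in $\Cb^L$ for every site $x$. So
$\psi_j=S_ju\psi_{j-1}$ for some kick $S_j$. Thus $u\psi_{M-1}$ is the image of
$\psi_0$ under a product \eqref{eq:kicked}. The hypothesis passes to such products and
gives
\[
 \Tr\bigl(u\rho_{M-1}u^\dagger\wout\bigr)\le\Tr\rho_0\win .
\]
This contradicts \eqref{eq:sep}, so the claim holds.

Backward induction in \eqref{eq:super} shows that all $w_j$ are positive. Taking tensor
powers gives $\Gamma(u)^\dagger\Gamma(w_{j+1})\Gamma(u)\le\Gamma(w_j)$. By
\eqref{eq:chain}, $U_M^\dagger\Gamma(\wout)U_M\le\Gamma(\win+\eta)$. Now let
$M\to\infty$ and $\eta\downarrow0$.
\end{proof}

\subsection*{Step 2: Two projections}

For a one-particle unitary $G$, put
\[
 P=G^\dagger\one_XG,\qquad Q=\one_Y,\qquad \tau_G=\|PQ\|^2=\|\one_XG\one_Y\|^2 .
\]
By Jordan's lemma on two projections (see \cite{Halmos}), the one-particle space is an
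orthogonal sum of blocks of dimension one or two that are invariant under $P$ and $Q$.
On a two-dimensional block, both projections have rank one and $\tau'=\Tr PQ$ lies in
$(0,1)$. On a one-dimensional block, $\tau'=PQ$ is $0$ or $1$. The largest of the
numbers $\tau'$ is $\tau_G$.

Write $\sigma_X=2\one_X-1$ and $\sigma_Y=2\one_Y-1$.

\begin{lemma}\label{lem:two}
For $\lambda,\mu\ge0$,
\[
 G^\dagger e^{\lambda\sigma_X}G\le e^{\gamma(\lambda,\mu;\tau_G)}\,e^{-\mu\sigma_Y}.
\]
If $\tau_G>0$, the constant $e^{\gamma}$ is the smallest possible.
\end{lemma}

\begin{proof}
The smallest constant is $\|T\|^2$, where $T=e^{\lambda(P-1/2)}e^{\mu(Q-1/2)}$. On a
two-dimensional block, $\det T=1$ and
\[
 \Tr T^\dagger T=\Tr e^{\lambda(2P-1)}e^{\mu(2Q-1)}
 =2\cosh\lambda\cosh\mu+2(2\tau'-1)\sinh\lambda\sinh\mu .
\]
So $\|T\|^2=e^{\gamma(\lambda,\mu;\tau')}$ on this block. On a one-dimensional block
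with $\tau'=1$, we have $\|T\|^2=e^{\lambda+\mu}=e^{\gamma(\lambda,\mu;1)}$. On the
remaining blocks, $\|T\|^2\le e^{|\lambda-\mu|}=e^{\gamma(\lambda,\mu;0)}$. Both claims
follow because $\gamma$ is nondecreasing in $\tau'$.
\end{proof}

\subsection*{Step 3: The upper bound}

\begin{proof}[Proof of \eqref{eq:upper}]
Let $\lambda,\mu\ge0$ and $\gamma=\gamma(\lambda,\mu;\tau)$, with $\tau$ from
\eqref{eq:tau}. By Lemma~\ref{lem:two}, the weights
\begin{equation}\label{eq:weights}
 \wout=e^{\lambda\sigma_X},\qquad \win=e^{\gamma-\mu\sigma_Y}
\end{equation}
satisfy the hypothesis of Proposition~\ref{prop:lift}. Therefore
\[
 U^\dagger e^{\lambda N(2\bar N_X-1)}U\le e^{\gamma N-\mu N(2\bar N_Y-1)} .
\]
Take the expectation in a unit vector $\Psi\in\Ran P_{\bar N_Y\ge1-\alpha}$. This gives
\[
 e^{\lambda N(2\beta-1)}\,\|P_{\bar N_X\ge\beta}U\Psi\|^2
 \le e^{\gamma N-\mu N(1-2\alpha)} .
\]
Optimizing over $\lambda$ and $\mu$ with \eqref{eq:Legendre} finishes the proof.
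\end{proof}

\subsection*{Step 4: The lower bound}

In this step, $\alpha N$ and $\beta N$ are integers.

\begin{lemma}\label{lem:free}
Let $W$ be a potential with propagator $G$. For free bosons in the potentials
$cW+c'\one_X$, the supremum of $p$ over $c,c'\in\mathbb R$ is at least
$(8\theta N)^{-1}e^{-NI(\tau_G)}$.
\end{lemma}

\begin{proof}
We may assume $\tau_G>0$. Let $G'$ be the propagator for $cW+c'\one_X$. If $c=0$, then
$G'$ commutes with $J+c'\one_X$, and so
\[
 \|\one_XG'\one_Y\|\le\|[\one_X,G']\|\le2\|J\|/|c'| .
\]
By continuity in $(c,c')$, the number $\tau_{G'}$ takes every value in $(0,\tau_G)$.

Choose $c,c'$ with $0<\tau_{G'}<\min(\tau_G,r_-)$, and write
$\tau_{G'}=\sin^2\vartheta$. Apply the decomposition of Step 2 to $G'$. One of its
blocks has an orthonormal basis $e_0\in\Ran Q$, $e_1\in\ker Q$ such that
\[
 e_1'=\sin\vartheta\,e_0+\cos\vartheta\,e_1\in\Ran P,\qquad
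 e_0'=\cos\vartheta\,e_0-\sin\vartheta\,e_1\in\ker P .
\]
Let $\Psi$ have $\alpha N$ bosons in $e_1$ and the rest in $e_0$. Let $\Psi'$ have
$\beta N$ bosons in $e_1'$ and the rest in $e_0'$. Then $\bar N_Y=1-\alpha$ on $\Psi$,
and $\bar N_X=\beta$ on $\Gamma(G')\Psi'$. Since $U=\Gamma(G')$, Lemma~\ref{lem:wells}
gives
\[
 p\ge|\langle\Psi',\Psi\rangle|^2=f(\tau_{G'})^2
 \ge(8\theta N)^{-1}e^{-NI(\tau_{G'})}.
\]
Let $\tau_{G'}\uparrow\min(\tau_G,r_-)$.
\end{proof}

To remove the time dependence of the potential, we put a clock into the internal space.
This is Howland's method \cite{Howland}.

\begin{lemma}\label{lem:clock}
The number $\tau$ is the supremum of $\tau_G$ over all $q$ and all time-independent
potentials.
\end{lemma}

\begin{proof}
Take any potential $W$ with $q$ internal states and propagator $G$. Extend it with
period $t$, and let $G(\cdot,\cdot)$ be its two-time propagator. On
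$L^2(\mathbb R/t\mathbb Z;\ell^2(\Lambda)\otimes\Cb^q)$, consider
$h=-\ii\partial_\zeta+J+W(\zeta)$. Then
$(e^{-\ii th}\phi)(\zeta)=G(\zeta,\zeta-t)\phi(\zeta)$. The matrix $G(\zeta,\zeta-t)$
is continuous in $\zeta$ and equals $G$ at $\zeta=t$. Hence
$\|\one_Xe^{-\ii th}\one_Y\|^2\ge\tau_G$.

Let $\Pi_l$ project onto the Fourier modes in $\zeta$ with index between $-l$ and $l$.
Put $h_l=-\ii\partial_\zeta+J+\Pi_lW\Pi_l$. This operator leaves $\Ran\Pi_l$ invariant,
and there it equals $J$ plus a time-independent potential with $q(2l+1)$ internal
states. The operators $\Pi_lW\Pi_l$ are uniformly bounded and converge strongly to $W$.
By the Dyson series, $e^{-\ii th_l}\Pi_l\to e^{-\ii th}$ strongly. Therefore
$\liminf_l\|\one_Xe^{-\ii th_l}\Pi_l\one_Y\|^2\ge\tau_G$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
For bosons, combine Lemmas~\ref{lem:free} and~\ref{lem:clock} with the continuity of
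$e^{-NI}$. For fermions, enlarge the one-particle space $\mathfrak h$ of the bosonic
example to $\mathfrak h\otimes\Cb^N$, and let the Hamiltonian act trivially on $\Cb^N$.
The fermionic space contains the subspace
$\mathrm{Sym}^N(\mathfrak h)\otimes\bigwedge^N\Cb^N$. On it, $U$, $\bar N_X$ and
$\bar N_Y$ act as they do for bosons. So the same lower bound holds.
\end{proof}

\section{III. Proof of Theorem~\ref{thm:spinless}}

Proposition~\ref{prop:lift} used internal states to purify the matrices $\rho_j$. For
spinless bosons we can avoid this, at the price of one fictitious particle per site.

\begin{proposition}\label{prop:lift1}
Suppose that $G^\dagger\wout G\le\win$ for every one-particle propagator with $q=1$.
Then, for spinless bosons and every $V$,
\[
 U^\dagger\prod_x\wout(x)^{n_x+1}\,U\le\prod_x\win(x)^{n_x+1}.
\]
\end{proposition}

\begin{proof}
For a continuous real function $\Phi$ on the unit sphere of $\Cb^\Lambda$, define
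\[
 \mathcal A(\Phi)=\int\Phi(z)\,|z^{\otimes N}\rangle\langle z^{\otimes N}|\,\dd z .
\]
By Schur's lemma, we can normalize the invariant measure $\dd z$ so that
$\mathcal A(1)=1$ on the bosonic space. The map $\mathcal A$ preserves order, and
$\Gamma(T)^\dagger\mathcal A(\Phi)\Gamma(T)=\mathcal A(\Phi\circ T)$ for unitary $T$.
For $q=1$, kicks are diagonal unitaries. If $\Phi$ is invariant under all kicks, then
$\mathcal A(\Phi)$ commutes with all $n_x$. It is then a function of the $n_x$, because
their joint eigenspaces are one-dimensional.

For a weight $w$, let $\Phi_w(z)=\langle z,w^{-1}z\rangle^{-(N+L)}$. We claim that
\begin{equation}\label{eq:symbol}
 \mathcal A(\Phi_w)=\det(w)\,\Gamma(w)=\prod_xw(x)^{n_x+1}.
\end{equation}
To see this, integrate
$e^{-\langle z,w^{-1}z\rangle}|z^{\otimes N}\rangle\langle z^{\otimes N}|$ over
$\Cb^\Lambda$. Polar coordinates give $c\,\mathcal A(\Phi_w)$, with $c>0$ independent
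of $w$. The substitution $z\mapsto w^{1/2}z$ gives $c\det(w)\Gamma(w)$.

Fix $M$, and define backward in $j$
\[
 \Phi_M=\Phi_{\wout},\qquad \Phi_j(z)=\max_{S\text{ kick}}\Phi_{j+1}(uSz).
\]
Each $\Phi_j$ is continuous and invariant under kicks, and
$\Phi_{j+1}\circ u\le\Phi_j$. So \eqref{eq:chain} applies to $O_j=\mathcal A(\Phi_j)$.

Now $\Phi_0(z)$ is the maximum of $\Phi_{\wout}(Tz)$ over all products $T$ of the form
\eqref{eq:kicked}. Each such $T$ is unitary and satisfies $T^\dagger\wout T\le\win$.
Taking inverses gives $T^\dagger\wout^{-1}T\ge\win^{-1}$, and hence
$\Phi_0\le\Phi_{\win}$. We conclude that
$U_M^\dagger\mathcal A(\Phi_{\wout})U_M\le\mathcal A(\Phi_{\win})$. Let $M\to\infty$
and use \eqref{eq:symbol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spinless}]
Apply Proposition~\ref{prop:lift1} to the weights \eqref{eq:weights}, now with
$\gamma=\gamma(\lambda,\mu;\tau_1)$. The computation of Step 3 goes through with
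$n_x+1$ in place of $n_x$. This replaces $(N,\alpha,\beta)$ by $(N+L,\alpha',\beta')$
and proves the upper bound.

For the lower bound, round $\alpha N$ down and $\beta N$ up, and apply
Lemma~\ref{lem:free} with $q=1$ and $\tau_G\to\tau_1$. As $N\to\infty$, both the rounded
fractions and $(\alpha',\beta')$ tend to $(\alpha,\beta)$. If $\tau_1>0$, the limit
follows from the continuity of $I$. If $\tau_1=0$, the upper bound gives $p=0$ for
large $N$, and both sides equal $-\infty$.
\end{proof}

\section{IV. Proof of Corollary~\ref{cor} and sharpness}

\subsection*{Short-range hopping}

We use the tilting argument of \cite{FLSZ}, for one particle only. The function
$F(x)=\max\{d/2-\dist(x,X),\,-d/2\}$ is $1$-Lipschitz and satisfies
$d\,\sigma_X\le2F\le-d\,\sigma_Y$. Potentials commute with $F$. So the imaginary part
of the operator $e^{aF}(J+W)e^{-aF}$ has the entries
$-\ii J_{xy}\sinh(aF(x)-aF(y))$. By the Schur test, its norm is at most $av$.
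Gronwall's lemma gives $G^\dagger e^{2aF}G\le e^{2avt}e^{2aF}$, and hence
\[
 G^\dagger e^{ad\sigma_X}G\le e^{2avt}e^{-ad\sigma_Y}.
\]
If $\tau_G>0$, the second statement of Lemma~\ref{lem:two} now gives
$\gamma(ad,ad;\tau_G)\le2avt$. For $\lambda=\mu=ad$, equation \eqref{eq:gamma} reads
$\sinh(\gamma/2)=\sqrt{\tau_G}\,\sinh(ad)$. Therefore
\begin{equation}\label{eq:onebody}
 \sqrt{\tau_G}\le\min\Bigl\{1,\frac{\sinh(avt)}{\sinh(ad)}\Bigr\}\le e^{avt-ad}.
\end{equation}
Together with \eqref{eq:upper} and \eqref{eq:simple}, this proves part (a). The single
choice $\lambda=\mu=ad$ in \eqref{eq:Legendre} gives $I(\tau)\ge2a(\theta d-vt)$, which
recovers \eqref{eq:FLSZ}.

\subsection*{Long-range hopping}

We remove the longest hops and tilt the rest, as in the Fuk-Nagaev inequality
\cite{FN}. See \cite{Tran} for earlier one-particle light cones with power-law hopping.

Put $z=Kt/d^s$ and $\eta=\delta/2$. By \eqref{eq:upper} and \eqref{eq:simple}, it
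suffices to show $\sqrt\tau\le Cz$. We may assume $0<z<1$. Delete all hops of length
greater than $R=\eta d/2$. By the Schur test and Duhamel's formula, this changes $G$ by
at most $tKR^{-s}=(2/\eta)^sz$ in norm.

Apply \eqref{eq:onebody} to the remaining hopping matrix, with $a$ defined by
$ad=\eta^{-1}\log(1/z)$. Then $e^{aR}=z^{-1/2}$. We split the sum that defines $avt$
into two parts. Hops with $a|x-y|\le\eta$ satisfy $\sinh(a|x-y|)\le(1+\eta)a|x-y|$, so
they contribute at most
\[
 (1+\eta)a\kappa_dt\le(1+\eta)(1-2\eta)ad\le(1-\eta)ad .
\]
The other remaining hops contribute at most
\[
 tK(a/\eta)^se^{aR}=z^{1/2}\bigl(\eta^{-2}\log(1/z)\bigr)^s\le C',
\]
where $C'$ depends only on $s$ and $\eta$. Thus
$e^{avt-ad}\le e^{C'-\eta ad}=e^{C'}z$. Altogether,
$\sqrt\tau\le\bigl((2/\eta)^s+e^{C'}\bigr)z$. This proves part (b).\qed

\subsection*{Sharpness of the tail}

Let $J_{xy}=|x-y|^{-D-s}$ for $x\ne y$ in a finite set $\Lambda\subset\mathbb Z^D$, and
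let $J_{xx}=0$. Let $X,Y\subset\Lambda$ be cubes of $d^D$ sites at distance $d$. Choose
the static scalar potential $W(x)=-\sum_{y\in X}J_{xy}$ on $X$, the analogous potential
on $Y$, and a large constant elsewhere. As this constant tends to infinity, the
dynamics on $\ell^2(X\cup Y)$ converges to that of the compressed Hamiltonian
$h_0+h_1$. Here $h_1$ consists of the hops between $X$ and $Y$, and $h_0$ annihilates
the normalized indicator functions $\phi_X$ and $\phi_Y$.

We have $\|h_1\|\le d^{-s}$ and $\langle\phi_X,h_1\phi_Y\rangle\ge c_0d^{-s}$, with
$c_0=(1+2\sqrt D)^{-D-s}$. Applying Duhamel's formula twice gives
\[
 |\langle\phi_X,e^{-\ii t(h_0+h_1)}\phi_Y\rangle|
 \ge c_0td^{-s}-\tfrac12t^2d^{-2s}\ge\tfrac12c_0td^{-s}\qquad(t\le c_0d^s).
\]
By Lemma~\ref{lem:free} and \eqref{eq:simple}, free spinless bosons in a suitable
static potential have $p\ge(8\theta N)^{-1}(ct/d^s)^{2\theta N}$ with $c=c_0/3$,
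whenever $\alpha N$ and $\beta N$ are integers.

\subsection*{Necessity of the logarithm at $s=1$}

Let $J_{xy}=\ii\,\sgn(x_1-y_1)|x-y|^{-D-1}$ for $x\neq y$ in a box
$\Lambda\subset\mathbb Z^D$ that contains the ball of radius $4d$ about the origin, and
let $W=0$. Put
\[
 c_d=\sum_{0<|y|\le d}|y_1|\,|y|^{-D-1}\asymp\log d .
\]
Fix a nonzero smooth function $\chi$ supported in the unit ball. With $\mathbf e_1$ the
first coordinate vector, set $\phi_t(x)=\chi((x-c_dt\,\mathbf e_1)/d)$ for
$0\le t\le3d/c_d$. For $x\in\Lambda$,
\[
 (-\ii J\phi_t)(x)=\sum_{y\ne0}\sgn(y_1)|y|^{-D-1}\phi_t(x-y).
\]
The terms with $|y|>d$ have total norm $\mathcal O(1/d)\|\phi_0\|$. For $|y|\le d$, we
expand $\phi_t(x-y)$ to first order in $y$. The constant terms cancel by symmetry. The
linear terms sum to $-c_d\partial_1\phi_t=\partial_t\phi_t$. The remainders have total
norm at most
$Cd^{-2}\sum_{0<|y|\le d}|y|^{1-D}\|\phi_0\|=\mathcal O(1/d)\|\phi_0\|$. By Duhamel's
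formula,
\[
 \|e^{-\ii tJ}\phi_0-\phi_t\|\le C(t/d)\|\phi_0\| .
\]
Take $t=3d/c_d\asymp d/\log d$, and let $Y$ and $X$ be the supports of $\phi_0$ and
$\phi_t$. They are at least $d$ apart. If all bosons start in the orbital $\phi_0$,
each reaches $X$ independently with probability tending to $1$ as $d\to\infty$. So any
fraction $\beta<1$ can be transported over a distance $d$ in time
$\mathcal O(d/\log d)$.

\medskip
Finally, all upper bounds remain valid for a piecewise continuous, time-dependent
hopping matrix. In Step 1 and in Part III, replace the $j$th factor $u$ by the
propagator of $J(\cdot)$ over the $j$th time interval. In Corollary~\ref{cor}, take the
suprema over time of $v$, $\kappa_d$ and $K$.

\end{document}
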